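\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}
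\DeclareMathOperator{\Spec}{Spec}

\title{Spaces of initial conditions for $q$-Painlev\'e-type equations of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a space of initial conditions, in the sense of Okamoto and Sakai, for the connection-preserving deformations of a Fuchsian linear $q$-difference system of any spectral type with generic exponents.
It is a projective variety with terminal singularities and a reduced anticanonical divisor, and all the deformations act on it by pseudo-isomorphisms.
They move the theta divisor by a translation formula of Kac type, and their degrees are either bounded or exactly quadratic.
In particular, the $q$-analogue of the matrix sixth Painlev\'e system has a space of initial conditions and quadratic degree growth for every matrix size.
\end{abstract}

\paragraph{Mathematics Subject Classifications (2020).}39A13, 34M55, 34M56, 14E07, 14E30
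\paragraph{Key words.}$q$-difference equation, connection-preserving deformation, Painlev\'e-type equation, space of initial conditions, degree growth.

\section{Introduction}\label{sec:intro}

Each Painlev\'e equation becomes regular on a family of rational surfaces, its space of initial conditions~\cite{Ok}.
Sakai~\cite{Sak2001} took such surfaces as the starting point, and obtained the discrete Painlev\'e equations as isomorphisms between them.
Their symmetries, the confinement of their singularities and the quadratic growth of their degrees~\cite{T1} can all be read from the action on the Picard lattice.
Conversely, a second order equation with a space of initial conditions, unbounded degrees and zero entropy belongs to Sakai's list~\cite{Mase}.

In higher dimensions, equations of Painlev\'e type are usually derived from linear problems.
The connection-preserving deformation of Jimbo and Sakai~\cite{JS} has produced, among others, the $q$-Garnier system~\cite{Sak2005} and Kawakami's $q$-analogue of the matrix sixth Painlev\'e system~\cite{K1}, called $q$-matrix $P_{\mathrm{VI}}$.
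The linear problems are labelled by spectral types~\cite{SY}, and some of their degenerations have been studied~\cite{K2, MST}.
The goal set in~\cite{K1} is a theory that does for these equations what Sakai's theory does in dimension two.

Such a theory needs spaces of initial conditions.
In higher dimensions this means projective varieties between which the time evolution is a pseudo-isomorphism, that is, an isomorphism in codimension one.
They have been found by explicit blow-ups for particular equations and families~\cite{TT, CT, T2}.
On the other hand, the deformations are known to be isomorphisms between \emph{open} moduli spaces of linear systems~\cite{AB1, R}.
The closest earlier work is that of Rains~\cite{R}.
He regards difference equations as sheaves on noncommutative surfaces, constructs projective moduli spaces of semistable sheaves, and proves subexponential degree growth in many cases.
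However, a deformation changes the stability condition, and hence the boundary.
To our knowledge, no projective model on which the deformations are pseudo-isomorphisms has been available for a general spectral type.

The purpose of this paper is to construct one.
For every spectral type, and for exponents satisfying two explicit genericity conditions, we prove the following.
\begin{itemize}
\item There is a projective $\Q$-factorial terminal variety $X$ with a reduced anticanonical divisor $D$, such that $X\setminus D$ is the moduli space of linear systems up to codimension two.
All connection-preserving deformations act on $X$ by pseudo-isomorphisms (Theorem~\ref{thm:main}).

\item A subgroup of finite index in the lattice of deformations acts on the class of the theta divisor by a translation formula of the same shape as in Sakai's theory (Theorem~\ref{thm:translation}).

\item The degrees of the iterates of a deformation form a quasi-polynomial, which is either periodic or of degree exactly two (Theorem~\ref{thm:degree}).
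For the $q$-matrix $P_{\mathrm{VI}}$ the degree is two (Corollary~\ref{cor:matrix}).
\end{itemize}
We do not treat irregular systems or resonant exponents, and in dimension greater than two we do not claim that $X$ is smooth.

The difficulty lies at infinity, where we have to find a finite set of boundary divisors that all deformations permute.
To a divisor $v$ we attach the spectral radius $\rho(v)$ of the linear system with respect to the Gauss norm defined by $v$.
This number is gauge invariant, and it vanishes exactly when $v$ does not lie at infinity.
We show that the invariant volume form has only finitely many poles with $\rho(v)\le R$.
These poles are the components of $D$.

Several ingredients come from earlier work.
The use of commutative spectral curves for $q$-difference systems follows~\cite{R}, and the comparison of Jacobians with symmetric powers goes back to~\cite{Be}.
Our bracket is a reduced Sklyanin bracket (cf.~\cite{HM}).
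The formula for $\rho$ is the Newton polygon formula for difference modules~\cite{Ke}, and the use of determinant line bundles follows~\cite{AB2}.
Regularizing a birational map through its action on divisors is the point of view of~\cite{CC}, and the poles of an invariant form are used for surfaces in~\cite{DL}.

The plan is as follows.
Section~\ref{sec:SIC} recalls spaces of initial conditions and some birational geometry.
Section~\ref{sec:linear} describes the moduli space of linear systems, its volume form and its deformations.
We construct $X$ in Section~\ref{sec:construction}.
In Section~\ref{sec:degree} we determine the degree growth and return to the $q$-matrix $P_{\mathrm{VI}}$.

\section{Spaces of initial conditions}\label{sec:SIC}

Throughout, $k$ is a finitely generated extension field of $\C$.
Let $\F$ be the function field of a variety over $k$.
A \emph{model} of $\F$ is a normal $k$-variety with function field $\F$.
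We identify a prime divisor on a model with its valuation $v\colon\F^\times\to\Z$, and call such valuations \emph{divisorial}.

A non-autonomous birational system is an automorphism $\tau$ of $\F$ with $\tau(k)=k$.
For example, the system $\overline{y}=\varphi(t,y)$ is the automorphism of $\C(t)(y)$ given by $t\mapsto qt$ and $y\mapsto\varphi(t,y)$.

\begin{defn}
A projective $\Q$-factorial model $X$ of $\F$ is a \emph{space of initial conditions} for a group of such automorphisms if every element of the group permutes the prime divisors of $X$.
\end{defn}

Spread $X$ out to a family $(X_p)$ over a variety with function field $k$.
The definition says that $\tau$ induces a pseudo-isomorphism $X_p\dashrightarrow X_{\tau(p)}$ for general $p$.
Between smooth surfaces this is an isomorphism, so we recover the usual notion.
The group acts linearly on $\Cl(X)$ and on the space $N^1(X)$ of numerical classes.
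Projectivity is essential: a H\'enon map is an automorphism of the affine plane, but it has no space of initial conditions.

Let $\Omega$ be a non-zero differential form of top degree on $\F$ over $k$, and put
\begin{equation}
a(v)=1+\mathrm{ord}_v\,\Omega\in\Z .
\end{equation}
We call $\Omega$ \emph{logarithmic} if $a(v)\ge0$ for all divisorial $v$.
In that case we call $v$ a \emph{pole} if $a(v)=0$.
The following facts, and the terminology for singularities of pairs, are standard~\cite{KM}.
\begin{itemize}
\item[(V1)] Suppose that $v$ has a centre on a smooth model whose canonical bundle is generated by $\Omega$.
Then $a(v)\ge1$, with equality if and only if $v$ is a prime divisor of that model.
The same holds for smooth separated algebraic spaces.

\item[(V2)] If a divisorial valuation $v_1$ of a finite extension of $\F$ restricts to $ev$, then $a(v_1)=e\,a(v)$.
Hence being logarithmic is unaffected by finite extensions.

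\item[(V3)] Let $\Omega$ be logarithmic, and let $\dv\Omega$ have simple normal crossing support on a smooth projective model.
Then the poles are the monomial valuations, with coprime positive integer weights, at the strata of the polar divisor.
\end{itemize}

We use two results of the minimal model program.
They hold over $k$, since we can apply them to families over a complex variety with function field $k$ and pass to the generic fibre.

\begin{prop}[{\cite[Theorem 1.8]{Bi}}]\label{prop:Birkar}
Let $W\to Z$ be a projective birational morphism of normal varieties, and let $(W,\Delta)$ be a $\Q$-factorial dlt pair.
Suppose that $K_W+\Delta\sim\Xi$, where $\Xi$ is effective and exceptional over $Z$.
Then the $(K_W+\Delta)$-minimal model program over $Z$, with scaling of an ample divisor, terminates with a $\Q$-factorial dlt pair on which $\Xi$ has been contracted.
\end{prop}

Every step of this program is $\Xi$-negative, so it contracts no divisor outside $\Xi$.

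\begin{prop}[{\cite[Corollary 1.4.3]{BCHM}}]\label{prop:BCHM}
Let $(Z,\Delta)$ be a klt pair, and let a finite set of exceptional divisorial valuations with log discrepancy less than one be given.
Then there is a projective birational morphism from a $\Q$-factorial variety to $Z$ whose exceptional divisors are exactly these valuations.
\end{prop}

\section{Fuchsian $q$-difference systems and their moduli}\label{sec:linear}

\subsection{Spectral types}

Fix $q\in k^\times$ which is not a root of unity, and put $\sigma(x)=qx$.
We consider $m\times m$ systems
\begin{equation}\label{eq:linear}
Y(qx)=A(x)Y(x),\qquad A(x)=A_0+A_1x+\cdots+A_Nx^N .
\end{equation}
A \emph{spectral type} $(m_i;n_j;r_l)$ consists of positive integers with $\sum m_i=\sum n_j=m$, $\sum r_l=Nm$ and $r_l\le m$.
The \emph{exponents} $\xi=(\theta_i;\kappa_j;\alpha_l)$ are elements of $k^\times$.
We impose the following local conditions:
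\begin{itemize}
\item $A_0$ is diagonalizable, with eigenvalues $\theta_i$ of multiplicities $m_i$;
\item $A_N$ is diagonalizable, with eigenvalues $\kappa_j$ of multiplicities $n_j$;
\item $A(\alpha_l)$ has corank $r_l$.
\end{itemize}
Then $\det A(x)=\det A_N\prod(x-\alpha_l)^{r_l}$, and near $\alpha_l$ the matrix $A$ is equivalent to $\diag((x-\alpha_l)I_{r_l},I_{m-r_l})$.
In particular, the Fuchs relation
\begin{equation}\label{eq:Fuchs}
\prod\theta_i^{m_i}=q^d\prod\kappa_j^{n_j}\prod(-\alpha_l)^{r_l}
\end{equation}
holds with $d=0$.
We assume that the exponents are generic in the following sense.
\begin{itemize}
\item[(G1)] None of $\theta_i/\theta_j$, $\kappa_i/\kappa_j$, $\alpha_i/\alpha_j$ $(i\ne j)$ lies in $q^\Z$.

\item[(G2)] Let $0\le m_i'\le m_i$, $0\le n_j'\le n_j$ and $0\le r_l'\le r_l$, with $\sum m'_i=\sum n'_j=m'$, $\sum r'_l=Nm'$ and $0<m'<m$.
Then \eqref{eq:Fuchs} does not hold with these multiplicities for any $d\in\Z$.
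\end{itemize}

This is no restriction on the spectral type.
Let $e$ be the greatest common divisor of all the multiplicities.
Let $\mathbb{T}$ be the component of the variety \eqref{eq:Fuchs}, with $d=0$, on which
$\prod\theta_i^{m_i/e}\prod\kappa_j^{-n_j/e}\prod(-\alpha_l)^{-r_l/e}$
equals a fixed primitive $e$-th root of unity.
Then (G1) and (G2) hold for $k=\C(\Gm\times\mathbb{T})$, where $q$ is the coordinate on $\Gm$.
We call this the \emph{generic case}.

Following~\cite{SY}, we put
\begin{equation}
2g=Nm^2-\sum m_i^2-\sum n_j^2-\sum r_l^2+2 .
\end{equation}
Let $\cA$ be the variety of matrix polynomials satisfying the local conditions.
It is closed in the space of all matrix polynomials of degree at most $N$.
We assume that $g\ge1$ and that $\cA$ is non-empty.
The space of accessory parameters is
\begin{equation}
M^\circ=\cA/\mathrm{PGL}_m .
\end{equation}
Note that it does not depend on $q$.

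\subsection{Systems on vector bundles}

A gauge transformation $A(x)\mapsto B(qx)A(x)B(x)^{-1}$ need not preserve $M^\circ$, so we enlarge this space.
By a \emph{system} we now mean a vector bundle $E$ of rank $m$ on $\PP^1$ together with a morphism
\[
A\colon E\to\sigma^*E(N\infty)
\]
that satisfies the local conditions.
Here $A_0$ and $A_N$ are the endomorphisms of the fibres at $0$ and $\infty$ induced by $A$ and $x^{-N}A$.
Taking determinants gives \eqref{eq:Fuchs} with $d=\deg E$.
We write $E_{0,i}$ and $E_{\infty,j}$ for the eigenspaces, and $V_l$ and $Q_l$ for the kernel and cokernel of $A(\alpha_l)$.
Let $\fM(\xi)$ be the stack of systems with exponents $\xi$.

\begin{lem}\label{lem:rigid}
Over any extension of $k$ the following hold.
\begin{enumerate}
\item[(1)] A system has no proper non-zero invariant subbundle, and its endomorphisms are scalars.
Only finitely many bundles $E$ occur.

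\item[(2)] A rational gauge equivalence between two systems with the same exponents is an isomorphism of the bundles.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The determinant of a proper invariant subbundle would give a relation excluded by (G2).
The eigenspaces of an endomorphism are invariant, so it is a scalar.
If $E=\bigoplus\cO(d_i)$ with $d_1\ge\cdots\ge d_m$ and $d_i-d_{i+1}>N$, then the sum of the first $i$ summands is invariant.
Hence all the gaps are at most $N$.

(2) Let $A'(x)B(x)=B(qx)A(x)$.
If $B=x^\nu(B_\nu+O(x))$ with $B_\nu\neq0$, then $A'_0B_\nu=q^\nu B_\nu A_0$, and (G1) gives $\nu=0$.
The same argument applies at $\infty$.
Suppose that $B$ has poles in a $q$-orbit in $\Gm$.
Let $p$ be the first one and $p'=q^np$ $(n\ge0)$ the last one.
The relation at $x=p/q$ shows that $A^{-1}$ has a pole at $p/q$, and the relation at $x=p'$ shows that $A'^{-1}$ has a pole at $p'$.
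Thus $q^{n+1}$ is a ratio of two of the $\alpha_l$, a contradiction.
So $B$ is regular, and so is $B^{-1}$.
\end{proof}

\begin{prop}\label{prop:moduli}
For $d=0$, the stack $\fM(\xi)$ is a $\Gm$-gerbe over a smooth separated algebraic space of finite type.
This space has pure dimension $2g$ and trivial canonical bundle.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:rigid}, the stack is a gerbe over an algebraic space of finite type.
Consider two families over a discrete valuation ring with isomorphic generic fibres.
After scaling, the isomorphism extends to a morphism which is non-zero on the closed fibre.
There it is injective by irreducibility, and bijective because the degrees agree.
Hence the space is separated.

Put $\cH=\mathcal{H}om(E,\sigma^*E(N\infty))$, and let $\cT\subset\cH$ be the sheaf of sections $\delta$ tangent to the local conditions:
\[
\delta(0)\in[\mathfrak{gl}_m,A_0],\qquad
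\delta(\infty)\in[\mathfrak{gl}_m,A_N],\qquad
\delta(\alpha_l)V_l\subset\mathrm{im}\,A(\alpha_l).
\]
On $\Gm$, the sections of $\cT$ are locally those of the form $\eta A-A\zeta$ with $\eta$ and $\zeta$ regular.
The cover of $\PP^1$ by $U_0=\PP^1\setminus\{\infty\}$ and $U_\infty=\PP^1\setminus\{0\}$ is $\sigma$-stable.
Therefore $\partial\zeta=(\sigma^*\zeta)A-A\zeta$ maps the \v{C}ech complex of $\End E$ to that of $\cT$.
Let $H^0,H^1,H^2$ be the cohomology of the total complex.
Then $H^0$ consists of the scalars, $H^1$ is the tangent space, and the obstructions lie in
\[
H^2=\cT(\Gm)\big/\bigl(\cT(U_0)+\cT(U_\infty)+\partial\End E(\Gm)\bigr).
\]

By Serre duality, a linear form on $H^1(\PP^1,\cT)$ can be written as $\delta\mapsto\res_0\tr(\phi\,\delta A^{-1})\,dx/x$.
Testing on the local sections $\eta A$ and $A\zeta$, multiplied by a local coordinate at $0$ and $\infty$, we see that $\phi$ and $\chi=A^{-1}\phi A$ are regular everywhere.
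Write $\phi=\sigma^*\psi$.
The value of the form on $\partial\zeta$ is $\res_0\tr((\psi-\chi)\zeta)\,dx/x$.
So the form descends to $H^2$ only if $\psi=\chi$, in which case $\psi$ is an endomorphism of the system.
Conversely, $\phi=1$ does give a non-zero form on $H^2$.
Hence $H^2$ is one-dimensional, and it is detected by the constant term of $\tr(\delta A^{-1})$.

To compute an obstruction, lift the transition matrix $h(x)$ of $E$.
Also lift the matrices $A^{0}$ and $A^{\infty}$ of $A$ on $U_0$ and $U_\infty$, keeping the local conditions.
This is possible because they are smooth conditions on finitely many values.
The obstruction is the class of $\delta=A^\infty-h(qx)A^0h(x)^{-1}$, and
\[
1+\tr(\delta A^{-1})=\frac{u_\infty(x^{-1})}{u_0(x)}\cdot\frac{\det h(x)}{\det h(qx)} .
\]
Here $u_0$ and $u_\infty$ are the units obtained by dividing $\det A^0$ and $\det A^\infty$ by $\prod(x-\alpha_l)^{r_l}$.
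Their constant terms agree by \eqref{eq:Fuchs}.
So the logarithm of the right-hand side has constant term zero, and the obstruction vanishes.
The space is therefore smooth, of dimension $\chi(\cT)-\chi(\End E)+2=2g$.

Finally, we compute the determinant of the tangent bundle, which is $\det R\Gamma(\cT)\otimes\det R\Gamma(\End E)^{-1}$.
We have
\begin{align*}
\cH/\cT&=\bigoplus\End E_{0,i}\oplus\bigoplus\End E_{\infty,j}\oplus\bigoplus\Hom(V_l,Q_l),\\
\cH/A\End E&=\bigoplus\Hom(E|_{\alpha_l},Q_l).
\end{align*}
The derivative of $A$ at $\alpha_l$ identifies $V_l$ with $Q_l$, so $\cH/\cT$ has trivial determinant.
In a family, $\det E$ is the pull-back of a line bundle $\mathcal{D}$ on the base.
Thus the determinant we want is $(\bigotimes\det Q_l)^m\otimes\mathcal{D}^{-Nm}$.
The exact sequence $0\to E\to\sigma^*E(N\infty)\to\bigoplus Q_l\to0$ gives $\bigotimes\det Q_l\cong\mathcal{D}^N$.
So the canonical bundle is trivial on the gerbe, and hence on the space itself.
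\end{proof}

The group $\mathrm{PGL}_m$ acts freely on $\cA$.
Hence $M^\circ$ is a smooth affine variety, and it is the open subset of the moduli space on which $E$ is trivial.

\subsection{Spectral curves and the volume form}

\begin{prop}\label{prop:spectral}
The variety $M^\circ$ is geometrically irreducible, and its invertible regular functions are constant.
A generator of its canonical bundle is logarithmic.
\end{prop}

\begin{proof}
We work over $\overline{k}$.
Let $\fM_1$ be the stack of systems of degree zero obtained by putting $q=1$ in the definition.
Its locus of trivial bundles is again $[\cA/\mathrm{GL}_m]$.

Consider the Hirzebruch surface that compactifies the total space of $\cO(N\infty)$, with fibre coordinate $y$.
Blow up the points $(0,\theta_i)$, $(\infty,\kappa_j)$ and $(\alpha_l,0)$, and call the result $S$.
Let $U\subset S$ be the complement of the strict transform of the four curves $x=0,\infty$ and $y=0,\infty$.
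The form $\omega=dx\wedge dy/(xy)$ is regular and nowhere zero on $U$.

For $(E,A)$ in $\fM_1$, the polynomial $\det(y-A(x))$ is irreducible, since a factor would give a relation excluded by (G2).
So $E$, with $y$ acting as $A$, is a torsion-free sheaf of rank one on the curve defined by this polynomial.
The local conditions say that near the blown-up points this sheaf is stable under $(y-\theta_i)/x$, the analogous function at $\infty$, and $(x-\alpha_l)/y$.
These functions are coordinates on $U$ along the exceptional curves.
Hence the strict transform $C$ lies in $U$, and $E$ is the direct image of a torsion-free sheaf $\cL$ of rank one on $C$.
The curve $C$ meets the exceptional curves with multiplicities $m_i$, $n_j$, $r_l$.
Thus $C^2=2g-2$, and $C$ has arithmetic genus $g$.

Let $\cB$ be the set of members of $|C|$ that are contained in $U$.
They are all integral, again by (G2).
Conversely, every torsion-free sheaf of rank one on such a curve, with Euler characteristic $m$, gives a point of $\fM_1$.
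The bundle $\cO(C)$ is trivial on the connected curve $S\setminus U$.
So $\cB$ is the complement of a hyperplane in $|C|$.
Since $H^1(S,\cO)=0$, we have $T_C\cB=H^0(C,N_C)$, and $\omega$ identifies this space with $H^0(C,\omega_C)$.
Hence $\cB\cong\mathbb{A}^g$.
The sheaf $\omega_C$ is globally generated~\cite{Ha}, so $|C|$ has no base points and its general member is smooth.

Let $J^n\to\cB$ be the relative Picard scheme of degree $n$.
On an integral curve in a smooth surface, every torsion-free sheaf of rank one is a limit of line bundles~\cite{AIK}.
Therefore $\fM_1$ is irreducible, and so is $M^\circ$.
The bundle $E$ is trivial if and only if $\cL(-1)$ has no cohomology.
Thus the complement $J^\circ$ of the theta divisor in $J^{g-1}$ is a dense open subset of $M^\circ$.

On a smooth Jacobian the theta divisor is irreducible and ample, so its complement has only constant units.
Hence a unit on $J^\circ$ comes from a rational function on $\cB$.
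The map $J^\circ\to\cB$ is smooth and surjective, because a general line bundle of degree $g-1$ on an integral curve has no sections.
So this function is a unit on $\mathbb{A}^g$, and it is constant.

The tangent space of $J^n$ is an extension of $H^0(C,\omega_C)$ by its dual $H^1(C,\cO_C)$.
This gives a nowhere vanishing top form $\Omega_n$ on $J^n$.
By the previous paragraph, a generator of the canonical bundle of $M^\circ$ is a constant multiple of $\Omega_{g-1}$.
The \'etale map $J^n\to J^0$, $\cL\mapsto\cL^m(-n)$, pulls $\Omega_0$ back to $m^g\Omega_n$.
By (V2), it now suffices to show that $\Omega_g$ is logarithmic.

The variety of tuples $(C,p_1,\dots,p_g)$ with $C$ smooth and $p_i\in C$ maps to $J^g$ by the Abel map, and it also maps to $U^g$.
Its tangent space is an extension of $H^0(C,\omega_C)$ by $\bigoplus T_{p_i}C$.
The map to $U^g$ is the identity on the subspace, and on the quotient it is the evaluation $H^0(C,\omega_C)\to\bigoplus T^*_{p_i}C$.
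The Abel map is the transpose of this evaluation on the subspace, and the identity on the quotient.
So both maps are generically finite and dominant, and the pull-backs of $\Omega_g$ and of $\bigwedge_i\mathrm{pr}_i^*\omega$ agree up to sign.
The latter form is the invariant form on a torus, hence logarithmic.
\end{proof}

From now on, $M$ is the connected component of the moduli space that contains $M^\circ$, and $\F$ is its function field.
We fix a generator $\Omega$ of the canonical bundle of $M$, and define $a(v)$ with respect to it.

\subsection{Connection-preserving deformations}

Choose a finite extension $\F_1$ of $\F$ and a matrix $A\in\cA(\F_1)$ lying over the generic point of $M^\circ$.
It is unique up to conjugation by a constant matrix over $\overline{\F}$.
For a vector of integers $s=(s_i;s'_j;s''_l)$ we write $q^s\xi=(q^{s_i}\theta_i;q^{s_j'}\kappa_j;q^{s''_l}\alpha_l)$.

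\begin{defn}
A \emph{connection-preserving deformation} is an automorphism $\tau$ of $\F$ with the following properties.
It preserves $k$, it fixes $\C$ and $q$, and $\tau(\xi)=q^s\xi$ for some $s$.
Moreover, for an extension of $\tau$ to $\overline{\F}$, there is $B\in\mathrm{GL}_m(\overline{\F}(x))$ such that
\begin{equation}\label{eq:CC}
(\tau A)(x)\,B(x)=B(qx)\,A(x).
\end{equation}
\end{defn}

For $k=\C(t)$ and $\tau(t)=qt$, this is the usual compatibility condition of a Lax pair~\cite{JS, K1}.
By \eqref{eq:Fuchs}, the vector $s$ belongs to the lattice
\[
\Lambda=\Bigl\{s \Bigm| \sum m_is_i=\sum n_js'_j+\sum r_ls''_l\Bigr\}.
\]

Deformations are built from elementary modifications, in which $E$ is replaced by a subsheaf $E^+$ and $A$ by its restriction.
There are three kinds.
\begin{itemize}
\item Let $E^+$ be the kernel of the projection $E\to E_{0,i}$ along the other eigenspaces.
In an adapted frame this is the gauge transformation by $\diag(x^{-1}I_{m_i},I)$.
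The new matrix is regular and block triangular at $0$, and $\theta_i$ is replaced by $q^{-1}\theta_i$.

\item In the same way, the kernel of $E\to E_{\infty,j}$ replaces $\kappa_j$ by $q\kappa_j$.

\item Let $E^+$ be the kernel of $E\to E|_{q\alpha_l}\to Q_l$.
Then $A\colon E\to\sigma^*E^+(N\infty)$ is an isomorphism near $\alpha_l$.
Its restriction to $E^+$ has cokernel $Q_l$ at $q\alpha_l$, so $\alpha_l$ is replaced by $q\alpha_l$.
\end{itemize}
Each of these can be undone by enlarging the bundle along the new eigenspace or kernel.
In families, they preserve the bundles $E_{0,i}$, $E_{\infty,j}$ and $Q_l$ up to isomorphism.
Composing them and their inverses, we obtain isomorphisms
\[
H_s\colon\fM(\xi)\to\fM(q^s\xi),\qquad (E,A)\mapsto(E_s,A_s),
\]
which do not change the gauge class.
Each step changes the determinant of cohomology by the determinant of $E/E^+$.
Therefore
\begin{equation}\label{eq:det}
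\begin{gathered}
\det R\Gamma(E_s(-1))\cong\det R\Gamma(E(-1))\otimes\mathcal{N}_s,\\
\mathcal{N}_s=\bigotimes(\det E_{0,i})^{s_i}\otimes\bigotimes(\det E_{\infty,j})^{-s'_j}\otimes\bigotimes(\det Q_l)^{-s''_l}.
\end{gathered}
\end{equation}

When $\deg E=0$, the complex $R\Gamma(E(-1))$ has Euler characteristic zero, and it vanishes exactly when $E$ is trivial.
So the inverse of its determinant descends to $M$, and it has a canonical section.
The divisor $\Theta$ of this section is the \emph{theta divisor}.
Its support is $M\setminus M^\circ$.

\begin{prop}\label{prop:deform}
\begin{enumerate}
\item[(1)] Every connection-preserving deformation $\tau$ acts on $M$ as an automorphism, and $\tau\Omega\in k^\times\Omega$.

\item[(2)] For any two deformations $\tau$ and $\tau'$, we have $(\tau-1)(\tau'-1)\Theta\sim0$ on $M$.

\item[(3)] In the generic case, every $s\in\Lambda$ is realized by a unique deformation $\tau_s$, and $s\mapsto\tau_s$ is a homomorphism.
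\end{enumerate}
\end{prop}

\begin{proof}
The systems $\tau A$ and $H_s(A)$ have the same exponents and are gauge equivalent.
By Lemma~\ref{lem:rigid}, they are isomorphic.
Thus $\tau$ is induced by $H_s$, followed by the identification of $\fM(q^s\xi)$ with the base change of $\fM(\xi)$ along $\tau|_k$.
So $\tau$ is an automorphism of $M$.
The function $\tau\Omega/\Omega$ is a unit, and it is constant by Proposition~\ref{prop:spectral}.
This proves (1).
By \eqref{eq:det}, the class of $\tau\Theta-\Theta$ is that of $\mathcal{N}_s^{-1}$.
It is additive in $s$, which proves (2).

For (3), it remains to show that $E_s$ is trivial at the generic point of $M^\circ$.
The elementary modifications make sense over the local ring of the divisor $q=1$ in $\Gm\times\mathbb{T}$.
Over this ring $\cA$ is irreducible, and the triviality of $E_s$ is an open condition.
At $q=1$, the map $H_s$ is an automorphism of the irreducible stack $\fM_1$.
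So the condition holds at some point of $\cA$, and hence at the generic point.
\end{proof}

\section{Construction of the space of initial conditions}\label{sec:construction}

\subsection{A compactification of $M^\circ$}

We first compactify $M^\circ$ in such a way that all boundary divisors are poles.
For a matrix Laurent polynomial $Z$, let $Z_+$, $Z_{\le0}$ and $Z_{(0)}$ be its part of positive degree, its part of non-positive degree and its constant term.
Put $\langle Z,Z'\rangle=\tr(ZZ')_{(0)}$.

Let $f$ be a conjugation invariant polynomial in $A_0,\dots,A_N$.
Write $df(\delta)=\langle Z,\delta\rangle$, where $Z$ is a matrix polynomial in $x^{-1}$ of degree at most $N$.
Invariance gives $(AZ)_{(0)}=(ZA)_{(0)}$, and we call this matrix $c$.
Define
\begin{equation}\label{eq:ham}
\mathsf{X}_f=(AZ)_+A-A(ZA)_+=A(ZA)_{\le0}-(AZ)_{\le0}A,
\qquad \{f,h\}=dh(\mathsf{X}_f).
\end{equation}
Let $\mathcal{F}_n\subset k[M^\circ]$ be the image of the invariant polynomials of degree at most $n$.

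\begin{lem}\label{lem:bracket}
The bracket \eqref{eq:ham} defines a nowhere degenerate bivector field $\pi$ on $M^\circ$, and $\{\mathcal{F}_n,\mathcal{F}_{n'}\}\subset\mathcal{F}_{n+n'}$.
\end{lem}

\begin{proof}
The two expressions in \eqref{eq:ham} show that $\mathsf{X}_f$ is a polynomial of degree at most $N$, with constant term $0$ and with $[A_N,c]$ as the coefficient of $x^N$.
It has the form $\eta A-A\zeta$, so it is tangent to $\cA$.
If $Z'$ and $c'$ belong to $h$, then $\{f,h\}=\langle(AZ)_+,AZ'\rangle-\langle(ZA)_+,Z'A\rangle$.
Therefore
\[
\{f,h\}+\{h,f\}=\langle AZ,AZ'\rangle-\tr(cc')-\langle ZA,Z'A\rangle+\tr(cc')=0 .
\]
So the bracket is skew-symmetric and descends to $M^\circ$.
The bound on degrees holds because \eqref{eq:ham} is quadratic in $A$ and bilinear in $Z$ and $Z'$.

Suppose that $\mathsf{X}_f=[b,A]$ at some point $A\in\cA$, with a constant matrix $b$.
We must show that $df$ vanishes on the tangent space of $\cA$.
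Put
\[
u=(AZ)_+-b,\quad w=(ZA)_+-b,\quad u'=(AZ)_{\le0}+b,\quad w'=(ZA)_{\le0}+b .
\]
Then $uA=Aw$, $u'A=Aw'$ and $Z=A^{-1}(u+u')$.
For a tangent vector $\delta$ we have
\[
df(\delta)=\res_0\tr(A^{-1}u\delta)\frac{dx}{x}+\res_0\tr(A^{-1}u'\delta)\frac{dx}{x}.
\]
Since $u(0)=w(0)$ commutes with $A_0$ and $\delta(0)\in[\mathfrak{gl}_m,A_0]$, the first residue vanishes.
For the same reason the second form has no residue at $\infty$.
On $\Gm$ we can write $\delta=\eta A-A\zeta$ locally, and then $\tr(A^{-1}u'\delta)=\tr(u'\eta)-\tr(w'\zeta)$ is regular.
So the second residue vanishes by the residue theorem.
\end{proof}

The graded ring $\bigoplus_n\mathcal{F}_nz^n$ is a finitely generated domain.
Let $X_0$ be the normalization of its $\mathrm{Proj}$.
This is a projective model of $\F$ containing $M^\circ$, and the complement $D_0$ supports an effective ample divisor.

\begin{prop}\label{prop:X0}
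Every component of $D_0$ is a pole.
\end{prop}

\begin{proof}
Let $v$ be a component.
Choose $f\in\mathcal{F}_n$, $n\ge1$, such that $fz^n$ does not vanish identically on it.
Then $v(f)<0$.
The corresponding affine chart of $\mathrm{Proj}$ has coordinate ring $\cO_f=\bigcup_\nu f^{-\nu}\mathcal{F}_{\nu n}$.
Normalization is finite, so there are $f_1,\dots,f_{2g-1}\in\cO_f$ whose residues form a transcendence basis of the residue field of $v$.
Then $df/f,df_1,\dots,df_{2g-1}$ is a basis of the logarithmic one-forms along $v$.

By Lemma~\ref{lem:bracket}, the functions $\{f_i,f_j\}$ and $\{f,f_i\}/f$ lie in $\cO_f$.
So the Pfaffian of $\pi$ in this basis is regular along $v$.
By Lemma~\ref{lem:bracket} and Proposition~\ref{prop:spectral}, the form $\Omega$ is a constant multiple of $1/\pi^g$.
Hence $\mathrm{ord}_v\,\Omega\le-1$, and equality holds because $\Omega$ is logarithmic.
\end{proof}

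In general $X_0$ is not a space of initial conditions.
It misses $\Theta$, and the deformations need not preserve the set of components of $D_0$.

\subsection{The spectral radius}

Let $v$ be a divisorial valuation of $\F$.
Extend it to $\overline{\F}$, and then to $\overline{\F}(x)$ by the Gauss rule $v(\sum c_nx^n)=\min v(c_n)$.
Since $v(q)=0$, this valuation is $\sigma$-invariant.
For a matrix, let $v$ denote the minimum over the entries.
We put
\begin{equation}
\rho(v)=\lim_{n\to\infty}\frac{-v(A^{[n]})}{n},\qquad A^{[n]}(x)=A(q^{n-1}x)\cdots A(qx)A(x).
\end{equation}
The limit exists by subadditivity, and $\rho(v)\ge0$ because $v(\det A)=0$.

A gauge transformation replaces $A^{[n]}$ by $B(q^nx)A^{[n]}B(x)^{-1}$, so it does not change $\rho$.
The Galois conjugates of $A$ over $\F$ are constant conjugates of $A$.
Hence $\rho(v)$ does not depend on the chosen extension.
By \eqref{eq:CC} and Proposition~\ref{prop:deform},
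\begin{equation}\label{eq:invariance}
\rho(v\circ\tau)=\rho(v),\qquad a(v\circ\tau)=a(v)
\end{equation}
for every connection-preserving deformation $\tau$.

The operator $Tu=u(qx)A(x)$ acts semilinearly on the row vectors $u\in\F_1(x)^m$.
By Lemma~\ref{lem:rigid} it has no proper non-zero invariant subspace.
So for any fixed $u\neq0$, the vectors $u,Tu,\dots,T^{m-1}u$ form a basis.
In this basis the system has companion form:
\[
T^mu=\sum_{j=1}^mc_jT^{m-j}u,\qquad c_j\in\F_1(x).
\]

\begin{lem}\label{lem:Newton}
We have $\rho(v)=\max_j\bigl(-v(c_j)/j\bigr)$.
\end{lem}

\begin{proof}
Choose $\lambda\in\overline{\F}$ such that $-v(\lambda)$ is this maximum.
In the basis $\lambda^{-i}T^iu$, the operator $\lambda^{-1}T$ has a companion matrix with coefficients $c_j/\lambda^j$.
These are integral, and at least one of them is a unit.
So the $m$-th power of the reduced operator is non-zero.
As it acts on a space of dimension $m$, this operator is not nilpotent.
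Hence the matrices of all powers of $\lambda^{-1}T$ have valuation zero.
\end{proof}

\begin{prop}\label{prop:zero}
We have $\rho(v)=0$ if and only if $v$ has a centre on $M$.
Consequently, the prime divisors of $M$ are the valuations with $\rho(v)=0$ and $a(v)=1$, and every pole has $\rho(v)>0$.
\end{prop}

\begin{proof}
Since $M$ is separated, flat descent allows us to test the existence of a centre after a finite extension.
Let $O$ be the valuation ring of an extension of $v$ to such a field containing $\F_1$.
The Gauss valuation ring is the local ring of $\PP^1_O$ at the generic point of the closed fibre.

Suppose that the system extends to a family over $O$.
In a frame of $E$ at that point, $A$ is integral.
Hence $\rho(v)=0$.

Conversely, let $\rho(v)=0$.
By Lemma~\ref{lem:Newton}, the companion matrix is integral.
Its determinant is a unit, because gauge transformations do not change $v(\det A)$.
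So the corresponding frame spans a lattice over the Gauss valuation ring on which $A$ is invertible.
This lattice and the trivial bundle on the generic fibre define a reflexive sheaf $E$ on $\PP^1_O$.
As $\PP^1_O$ is regular of dimension two, $E$ is a vector bundle.

The map $A\colon E\to\sigma^*E(N\infty)$ is regular in codimension one, and hence everywhere.
Its determinant is a unit of $O$ times $\prod(x-\alpha_l)^{r_l}$.
The identities $\prod(A_0-\theta_i)=0$ and $\prod(A_N-\kappa_j)=0$, and the multiplicities of the eigenvalues, persist on the closed fibre.
There the corank of $A(\alpha_l)$ is at least $r_l$ by semicontinuity, and at most $r_l$ by the formula for the determinant.
Thus $(E,A)$ is a point of $\fM(\xi)$ over $O$.

The last assertion follows from (V1).
\end{proof}

The next proposition is the key step.
Together with \eqref{eq:invariance}, it shows that every pole has a finite orbit under the group of all deformations.

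\begin{prop}\label{prop:finite}
For every $R$, there are only finitely many poles with $\rho(v)\le R$.
\end{prop}

\begin{proof}
Define $\rho$ on the divisorial valuations of $\F_1$ by the same formula.
Write each non-zero $c_j$ as a quotient of two polynomials in $x$.
The value of a valuation on $c_j$ is then the difference of its values on two fractional ideals, generated by the coefficients of these polynomials.
We make these ideals principal on a model of $\F_1$.
Then we make principal the sum of the resulting invertible ideals, raised to the powers $m!/j$.
By Lemma~\ref{lem:Newton}, we obtain a smooth projective model $Z$ of $\F_1$ and a $\Q$-divisor $G$ on it such that
\[
\rho(w)=w(G)\qquad\text{for all divisorial $w$.}
\]
We may assume that the supports of $G$ and $\dv\Omega$ together have simple normal crossings.

Let $Z_i$ be the components of the polar divisor of $\Omega$ on $Z$.
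By (V2) and Proposition~\ref{prop:zero}, we have $\rho(Z_i)>0$.
By (V3), a pole $w$ of $\F_1$ is determined by a stratum and by integer weights $w_i>0$, and $\rho(w)=\sum w_i\rho(Z_i)$.
So $\F_1$ has only finitely many poles with bounded $\rho$.
Finally, a pole of $\F$ with $\rho\le R$ has an extension to $\F_1$ which is a pole with $\rho\le R\,[\F_1:\F]$.
\end{proof}

We also need a convexity property.

\begin{lem}\label{lem:convex}
Let $X$ be a projective $\Q$-factorial model of $\F$.
For every divisorial valuation $w$ we have $\rho(w)\le\sum_Z\rho(Z)\,w(Z)$, where $Z$ runs over the prime divisors of $X$.
\end{lem}

\begin{proof}
Let $z_n(Z)$ be the maximum of $0$ and of the numbers $-v(A^{[n]})$, where $v$ runs over the extensions of $Z$ to $\F_1$.
It vanishes outside a finite set of divisors that does not depend on $n$, and $z_n(Z)/n\to\rho(Z)$.
On the normalization of $X$ in $\F_1$, the polar divisor of each coefficient of $A^{[n]}$ is bounded by the pull-back of the $\Q$-Cartier divisor $\sum z_n(Z)Z$.
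Hence $-w(A^{[n]})\le\sum z_n(Z)w(Z)$.
Divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{The space of initial conditions}

Let $\mathcal{S}_R$ be the set consisting of the prime divisors of $M$ and the poles with $\rho(v)\le R$.
By \eqref{eq:invariance} and Proposition~\ref{prop:zero}, it is stable under all deformations.
We now construct, for large $R$, a projective model whose prime divisors are exactly the elements of $\mathcal{S}_R$.

Take a log resolution $W$ of $(X_0,D_0)$ on which the finitely many components of $\Theta$ appear as divisors.
Let $\Delta$ be the reduced sum of all prime divisors of $W$ that are not divisors of $M$.
It has simple normal crossings, and
\[
K_W+\Delta\sim\dv\Omega+\Delta=\sum_{Z\subset\Delta}a(Z)\,Z=:\Xi .
\]
The divisor $\Xi$ is effective, because $\Omega$ is logarithmic.
It is exceptional over $X_0$ by Proposition~\ref{prop:X0}.
So Proposition~\ref{prop:Birkar} gives a $\Q$-factorial dlt pair $(X_1,D_1)$, projective over $X_0$.
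Its prime divisors are those of $M$ and the poles that appear on $W$.
The divisor $D_1$ is the sum of these poles, and $\dv\Omega=-D_1$ on $X_1$.

Let $R$ be at least the value of $\rho$ on every component of $D_1$.
By Proposition~\ref{prop:finite}, only finitely many elements $w$ of $\mathcal{S}_R$ are missing from $X_1$, and they are all poles.
For small rational $\varepsilon>0$, the pair $(X_1,(1-\varepsilon)D_1)$ is klt.
The log discrepancy of such a $w$ for this pair is $\varepsilon\,w(D_1)<1$.
So Proposition~\ref{prop:BCHM} gives a projective $\Q$-factorial model $X\to X_1$ whose set of prime divisors is $\mathcal{S}_R$.
Let $D$ be the sum of the poles on $X$.
This leads to our main result.

\begin{thm}\label{thm:main}
Fix any spectral type with $g\ge1$, and exponents satisfying (G1) and (G2) for which a linear system \eqref{eq:linear} exists.
Then there are a projective variety $X$ of dimension $2g$ and a reduced divisor $D$ on it with the following properties.
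\begin{enumerate}
\item[(1)] $X$ is $\Q$-factorial and terminal, the pair $(X,D)$ is log canonical, and $K_X+D\sim0$.

\item[(2)] $X$ contains the space $M^\circ$ of accessory parameters as an open subset, and $X\setminus D$ is isomorphic to $M$ in codimension one.

\item[(3)] $X$ is a space of initial conditions for the group of all connection-preserving deformations, and this group preserves $D$.
\end{enumerate}
\end{thm}

\begin{proof}
Assertion (3) is the invariance of $\mathcal{S}_R$ and of $a$.
The divisors of $X\setminus D$ are those of $M$.
Over the smooth variety $M^\circ$, the projective morphism $X\to X_0$ has no exceptional divisor, so it is an isomorphism there.
This proves (2).

On $X$ we have $\dv\Omega=-D$.
Hence $K_X+D\sim0$, and the log discrepancy of a valuation $w$ for $(X,D)$ is $a(w)\ge0$.
It remains to show that $X$ is terminal.
The log discrepancy of $w$ for $X$ itself is $a(w)+w(D)$.
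Suppose that it is at most one.
Since $\rho$ vanishes on the divisors of $M$, Lemma~\ref{lem:convex} gives
\[
\rho(w)\le R\,w(D).
\]
If $w(D)>0$, then the integer $a(w)$ is zero and $w(D)\le1$.
So $w$ is a pole with $\rho(w)\le R$.
If $w(D)=0$, then $\rho(w)=0$ and $a(w)\le1$.
So $w$ is a divisor of $M$, by Proposition~\ref{prop:zero} and (V1).
In both cases $w\in\mathcal{S}_R$, and thus $w$ is not exceptional over $X$.
\end{proof}

In the generic case, the theorem and Proposition~\ref{prop:deform} give a single algebraic family $X_{q,\xi}$ over a dense open subset of $\Gm\times\mathbb{T}$.
For very general $(q,\xi)$, every $s\in\Lambda$ acts by a pseudo-isomorphism
\[
\tau_s\colon X_{q,\xi}\dashrightarrow X_{q,\,q^s\xi}.
\]
In particular, no iterate of any of these equations contracts a hypersurface of $X_{q,\xi}$.
This is the geometric form of singularity confinement.
For $g=1$, terminal means smooth, and we obtain isomorphisms of smooth anticanonical surfaces as in~\cite{Sak2001}.

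\section{Degree growth}\label{sec:degree}

\subsection{Action on divisor classes}

We keep $X$ and $D$ as in Theorem~\ref{thm:main}, and we write $\Theta$ also for the closure of the theta divisor in $X$.
Let $\mathfrak{D}\subset\Cl(X)_\Q$ be the span of the components of $D$.

\begin{thm}\label{thm:translation}
Let $\Gamma$ be a commutative group of deformations, for example the lattice $\Lambda$ in the generic case.
Let $\Gamma_0$ be the subgroup of finite index that fixes every component of $D$.
Then there are a homomorphism $\ell\colon\Gamma_0\to\Cl(X)_\Q$ and a symmetric bi-additive map $b\colon\Gamma_0\times\Gamma_0\to\mathfrak{D}$ such that
\begin{equation}\label{eq:Kac}
\tau\Theta=\Theta+\ell(\tau)+\tfrac12\,b(\tau,\tau),\qquad
\tau'\ell(\tau)=\ell(\tau)+b(\tau',\tau).
\end{equation}
\end{thm}

\begin{proof}
The kernel of the restriction $\Cl(X)_\Q\to\Cl(M)_\Q$ is $\mathfrak{D}$.
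So $b(\tau,\tau')=(\tau-1)(\tau'-1)\Theta$ lies in $\mathfrak{D}$ by Proposition~\ref{prop:deform}.
It is symmetric, and it is fixed by $\Gamma_0$.
The identity
\[
\tau\tau'-1=(\tau-1)+(\tau'-1)+(\tau-1)(\tau'-1)
\]
shows that $b$ is bi-additive.
It also shows that $\ell(\tau)=(\tau-1)\Theta-\frac12b(\tau,\tau)$ is additive.
Both formulas follow.
\end{proof}

In Sakai's theory, $\Theta$ is an exceptional curve and $b$ takes values in the multiples of the anticanonical class.
Then \eqref{eq:Kac} is Kac's translation formula.

For an ample divisor $H$ on $X$, we define the degree of the $n$-th iterate by
\[
d_n=(\tau^nH\cdot H^{2g-1}).
\]
Any other projective model or polarization, and in particular any choice of coordinates, gives a sequence whose ratio to $d_n$ is bounded above and below by positive constants~\cite{Da}.

\begin{thm}\label{thm:degree}
For every connection-preserving deformation $\tau$, some power of $\tau$ acts unipotently on $N^1(X)$, with Jordan blocks of size at most three.
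The sequence $d_n$ is a quasi-polynomial in $n$.
Either it is periodic, or it has degree exactly two on every residue class.
\end{thm}

\begin{proof}
The divisor $\Theta+D$ is big, because its support contains the pull-back of an effective ample divisor of $X_0$.
Theorem~\ref{thm:translation}, applied to the cyclic group generated by $\tau$, shows that $\tau^n(\Theta+D)=O(n^2)$ in $N^1(X)$ as $|n|\to\infty$.

The map $\tau$ preserves the pseudo-effective cone.
This is a closed convex cone containing no line, and $\Theta+D$ lies in its interior.
Hence the operator norm of $\tau^n$ is $O(n^2)$.
Since $\tau$ also preserves the lattice of classes of Weil divisors, its eigenvalues are roots of unity by Kronecker's theorem.
Thus $\tau^e=\exp\nu$ for some $e\ge1$, with $\nu^3=0$, and
\[
\tau^{en+r}H=\tau^r\Bigl(H+n\,\nu H+\frac{n^2}{2}\,\nu^2H\Bigr).
\]
These classes are pseudo-effective for all $n\in\Z$.
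If $\nu^2H=0$, then both $\nu H$ and $-\nu H$ are pseudo-effective.
So $\nu H=0$, and $d_n$ is periodic.
Otherwise $\tau^r\nu^2H$ is a non-zero pseudo-effective class, and its intersection number with $H^{2g-1}$ is positive.
\end{proof}

\subsection{The $q$-matrix $P_{\mathrm{VI}}$}

In this subsection we follow the notation of~\cite{K1}, where the linear system has size $2m$ and $m\ge2$.
The spectral type is $(m,m;\,m,m-1,1;\,m,m,m,m)$, so that $g=m$.
We take $k=\C(t)$ and the exponents
\[
\xi=(\theta_1t,\theta_2t;\ \kappa_1,\kappa_2,\kappa_3;\ a_1t,a_2t,a_3,a_4).
\]
Put $K=\diag(\kappa_2,\dots,\kappa_2,\kappa_3)$ and $c=\kappa_1a_1a_2a_3a_4/(\theta_1\theta_2)$.
The Fuchs relation reads $\det(cK)=1$.

By~\cite[Section 4]{K1}, the space $M^\circ$ is birationally parametrized by the pairs of $m\times m$ matrices $(F,G)$ with
\[
F^{-1}GFG^{-1}=cK,
\]
up to the centralizer of $K$.
The deformation $t\mapsto qt$ is the $q$-matrix $P_{\mathrm{VI}}$:
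\begin{equation}\label{eq:qmatrix}
\begin{aligned}
\overline{G}KG&=\frac{1}{q\kappa_1}(F-a_1t)(F-a_2t)(F-a_3)^{-1}(F-a_4)^{-1},\\
\overline{F}KF&=\frac{\theta_1\theta_2}{\kappa_1a_1a_2}
\Bigl(\overline{G}-\frac{a_1a_2t}{\theta_1}\Bigr)\Bigl(\overline{G}-\frac{a_1a_2t}{\theta_2}\Bigr)
\Bigl(\overline{G}-\frac1{q\kappa_1}\Bigr)^{-1}(\overline{G}-c)^{-1}.
\end{aligned}
\end{equation}

\begin{cor}\label{cor:matrix}
Let the parameters be very general, subject to the Fuchs relation.
Then there is an algebraic family of projective terminal varieties $X_t$ of dimension $2m$, each with a reduced anticanonical divisor, such that \eqref{eq:qmatrix} is a pseudo-isomorphism $X_t\dashrightarrow X_{qt}$ for all but finitely many $t$.
The degrees of its iterates grow exactly quadratically.
\end{cor}

\begin{proof}
One of the multiplicities is $1$, so (G1) and (G2) hold for very general parameters.
The first assertion is therefore Theorem~\ref{thm:main}.
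By Theorem~\ref{thm:degree}, it remains to show that the degrees are unbounded.

Put $\lambda=c\kappa_2$, so that $c\kappa_3=\lambda^{1-m}$.
Consider the matrices
\[
F=\diag(f_1,\dots,f_m),\qquad G_{ij}=\frac{(1-\lambda)f_jg_j}{f_j-\lambda f_i}.
\]
Then $GF-\lambda FG$ has rank one.
So $F^{-1}GFG^{-1}$ is conjugate to $cK$, and the variables $(f_i,g_i)$ give a generically finite parametrization of $M^\circ$.

The equations \eqref{eq:qmatrix} are covariant under simultaneous conjugation of $F$, $G$ and $K$.
Hence we may iterate them with $K=c^{-1}F^{-1}GFG^{-1}$, and let $\lambda$ vary.
At $\lambda=1$ we have $G=\diag(g_1,\dots,g_m)$ and $K=c^{-1}I$, and \eqref{eq:qmatrix} splits into $m$ copies of the $q$-$P_{\mathrm{VI}}$ of~\cite{JS}.
So the $n$-th iterate of $\tr F$ specializes to $\sum_i\varphi_n(f_i,g_i)$, where $\varphi_n$ is the first component of the $n$-th iterate of $q$-$P_{\mathrm{VI}}$.
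The degree of $\varphi_n$ is unbounded~\cite{Sak2001, T1}, and specialization cannot increase degrees.
\end{proof}

\end{document}
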